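\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sgn}{sgn}
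\DeclareMathOperator{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title{Path Regularity and Discrete Hedging for\\ Second Order Backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the time regularity of the integrand $Z$ in the second order backward SDE of a controlled, path-dependent and possibly degenerate diffusion. For Lipschitz data and any grid of mesh $h$, one piecewise constant process approximates $Z$ under all controls simultaneously, with a mean square error of order $h+\sqrt h\,E[K_T]$, where $K$ is the increasing process of the equation. This extends Zhang's $L^2$-regularity theorem to the fully nonlinear case. The exponent in the new term cannot be improved, even for a nondegenerate $G$-Brownian motion in one dimension. We also show that trading on the grid superhedges the claim, in every model, up to a shortfall of order $\sqrt h$. Both estimates have versions for an arbitrary modulus of continuity, and their constants do not depend on the dimension.
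\end{abstract}

\section{Introduction}\label{se:intro}

Let $X$ solve a stochastic differential equation (SDE) whose coefficients depend on the past trajectory and on a control $\nu$,
\begin{equation}\label{eq:SDEintro}
  X_t=x+\int_0^t\mu(r,X,\nu_r)\,dr+\int_0^t\sigma(r,X,\nu_r)\,dW_r,\quad 0\le t\le T,
\end{equation}
and consider the problem of maximizing $E[\xi(X)]$ for a functional $\xi$. It was shown by Nutz~\cite{Nutz12} that the dynamic value $Y$ of this problem is a single process on the path space which satisfies, under every control, the second order backward SDE (2BSDE)
\begin{equation}\label{eq:2bsdeIntro}
  Y_t=\xi(X)-\int_t^T Z_r\cdot dM_r+K_T-K_t .
\end{equation}
Here $M$ is the martingale part of $X$ and $K$ is an increasing process; $E[K_T]$ is the amount by which the control misses the optimal value. Equations of this type, also with a nonlinear generator, are the non-Markovian counterpart of Hamilton--Jacobi--Bellman equations; see \cite{CSTV07,STZ12,PTZ18}, and \cite{Peng08,HJPS14} for the language of $G$-expectations. The process $Z$ plays the role of the gradient of the value function. In the uncertain volatility model \cite{ALP95,Lyons95,DenisMartini06}, it is the superhedging strategy.

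The general theory produces $Z$ by an abstract decomposition and gives no information about its paths. For ordinary BSDEs with Lipschitz data, this gap is closed by a theorem of Zhang~\cite{Zhang04}: on a grid of mesh $h$, the integrand can be approximated by a piecewise constant process with a mean square error of order $h$. That estimate underlies the error analysis of numerical schemes \cite{Zhang04,BouchardTouzi04} and bounds the error of discrete hedging. It has been extended to quadratic BSDEs~\cite{ImkellerDosReis10} and, with the order $\sqrt h$ and under smoothness assumptions on the obstacle, to reflected BSDEs \cite{MaZhang05,BouchardChassagneux08}.

The proofs of these results differentiate the equation in order to represent $Z$. This is not available for~\eqref{eq:2bsdeIntro}: the control can be an arbitrary functional of the noise, and the estimate is required also under controls which are far from optimal. Accordingly, the approximation results \cite{Dolinsky12,PossamaiTan15} for the non-Markovian case concern the value only, while the error bounds for $Z$ in~\cite{HuJiang20} rest on the regularity of a Markovian PDE. Bouchard, Loeper and Tan~\cite{BLT23} obtain a continuous gradient from data of class $C^{1+\alpha}$, under additional structural conditions. We are not aware of an earlier quantitative estimate for $Z$ which requires only Lipschitz data.

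Our main result (Theorem~\ref{th:regularity}) provides such an estimate. Suppose for the moment that $\xi$ is $L$-Lipschitz for the uniform norm and that the operator norm of $\sigma$ is bounded by $\osig$. For any grid of mesh $h$, we construct a piecewise constant strategy $H$, the same for all controls, such that
\begin{equation}\label{eq:mainIntro}
  E\int_0^T|\sigma_t^\top(Z_t-H_t)|^2\,dt\le C\,\delta\,\big(\delta+E[K_T]\big),\qquad \delta=L\osig\sqrt h .
\end{equation}
The constant depends only on $T$ and the Lipschitz constant of the coefficients. No ellipticity is assumed, and the theorem also covers coefficients of linear growth, nonlinear generators and data which are merely uniformly continuous. Under an optimal control, and in particular when there is no control, $K$ vanishes and we recover Zhang's order $h$. Under the other controls, the order drops to $\sqrt h$, with a coefficient proportional to the suboptimality.

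This loss is real. For degenerate coefficients it can be read off from Tanaka's formula. More surprisingly, it persists, up to a logarithm, for a one-dimensional $G$-Brownian motion with an arbitrarily narrow volatility interval (Theorem~\ref{th:sharp}), a setting in which the Markovian equation has smooth solutions.

By~\eqref{eq:mainIntro} and its sharpness, the gains of $Z$ can be tracked on the grid only up to an error of order $h^{1/4}$. For superhedging the situation is better, because the tracking error is paid for by $K$. We show that an additional capital of order $L\eps$ reduces the probability of a shortfall to $C\exp(-\eps^2/C\osig^2h)$ in every model (Theorem~\ref{th:hedging}). In the elliptic case, it is enough to hold the average of $Z$ over the preceding period to keep the shortfall of order $\sqrt h$ (Proposition~\ref{pr:ownDelta}). Limits of discrete-time prices based on risk measures were studied in \cite{CohenDolinsky22} for the Bachelier model and in \cite{BKS24} under volatility uncertainty; the bounds given here are nonasymptotic.

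The proof does not differentiate the equation. The strategy $H$ is the gradient of an inf-convolution of the value function, sampled on the grid. We tilt the measure by the exponential of the hedging error and compare $X$ with a second controlled process which does not feel the tilt. The first order effect of the tilt is cancelled by $H$, and its second order effect is dominated by the relative entropy. A crossing argument then converts the resulting one-sided bound into~\eqref{eq:mainIntro}. The ingredients have classical origins. Inf-convolutions are a standard tool for viscosity solutions~\cite{LasryLions86} and were used on the path space in~\cite{RTZ17}. Sampling their gradient, and following a guide process, are ideas from deterministic control \cite{KrasovskiiSubbotin88,CLSS97}. Our penalty function is related to the pathwise Doob inequalities of~\cite{ABPST13} and to the gauge function of~\cite{Zhou23}. The entropy argument is in the tradition of transportation inequalities \cite{Maurey91,DGW04}.

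Section~\ref{se:value} introduces the control problem and its value function. Section~\ref{se:hedging} contains the construction of $H$ and the hedging theorem. The regularity of $Z$ is proved in Section~\ref{se:regularity}, and Section~\ref{se:sharp} shows that the rates are sharp.

\section{The Value Function}\label{se:value}

This section fixes the setting and isolates the two properties of the value function that we shall use: a modulus of continuity and the supersolution property.

\subsection{The Controlled SDE}

Let $T>0$, $\Omega=C([0,T];\R^d)$ and $\|\omega\|_t=\sup_{r\le t}|\omega_r|$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $|\cdot|_{\op}$ is the operator norm. We fix a continuous, concave and nondecreasing function $\varpi$ on $[0,\infty)$ which vanishes only at the origin. Concavity yields
\begin{equation}\label{eq:concave}
  \varpi(r)\le\varpi(\eps)(1+r/\eps)\quad\mbox{for all}\quad r\ge0,\ \eps>0.
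\end{equation}
Every uniformly continuous function on $\Omega$ has a modulus of this kind. By the \emph{Lipschitz case} we mean $\varpi(r)=Lr$.

Let $U$ be a nonempty Borel subset of a Euclidean space. We are given Borel functions $\mu,\sigma$ on $[0,T]\times\Omega\times U$ with values in $\R^d$ and $\R^{d\times d'}$, a real Borel function $f$ on $[0,T]\times\Omega\times\R\times\R^{d'}\times U$, and $\xi:\Omega\to\R$.

\begin{assumption}\label{ass:main}
The functions $\mu(t,0,u)$, $\sigma(t,0,u)$ and $f(t,0,0,0,u)$ are bounded, and there is a constant $\kappa>0$ such that
\begin{align*}
  |\mu(t,\omega,u)-\mu(t,\omega',u)|+|\sigma(t,\omega,u)-\sigma(t,\omega',u)|&\le\kappa\|\omega-\omega'\|_t,\\
  |f(t,\omega,y,z,u)-f(t,\omega',y',z',u)|&\le\varpi(\|\omega-\omega'\|_t)+\kappa(|y-y'|+|z-z'|),\\
  |\xi(\omega)-\xi(\omega')|&\le\varpi(\|\omega-\omega'\|_T).
\end{align*}
\end{assumption}

This assumption is in force throughout. In Sections~\ref{se:value}--\ref{se:regularity}, the letter $C$ denotes a constant which depends only on $\kappa$ and $T$ and may change from line to line.

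A \emph{system} on $[s,T]$ consists of a filtered probability space satisfying the usual conditions, a $d'$-dimensional Brownian motion $(W_t)_{t\in[s,T]}$ for its filtration $(\cF_t)$, and a $U$-valued progressively measurable process $\nu$. We write $E_\tau$ for the conditional expectation given $\cF_\tau$. Given a system and $\omega\in\Omega$, the process $X=X^{s,\omega}$ is the solution of
\begin{equation}\label{eq:SDE}
  X=\omega\mbox{ on }[0,s],\qquad dX_t=\mu(t,X,\nu_t)\,dt+\sigma(t,X,\nu_t)\,dW_t\mbox{ on }[s,T].
\end{equation}
We abbreviate $\mu_t=\mu(t,X,\nu_t)$, $\sigma_t=\sigma(t,X,\nu_t)$ and $M=\int\sigma\,dW$. The variable $\|X\|_T$ has moments of all orders, bounded uniformly over the systems. When no interval is mentioned, a system is on $[0,T]$ and $X$ starts from an arbitrary $x\in\R^d$.

\subsection{Supersolutions}

Given a system and $X=X^{s,\omega}$, let $y$ be the first component of the square-integrable solution of the BSDE
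\begin{equation}\label{eq:BSDE}
  y_t=\xi(X)+\int_t^Tf(r,X,y_r,z_r,\nu_r)\,dr-\int_t^Tz_r\cdot dW_r-(N_T-N_t),
\end{equation}
where $N$ is a martingale orthogonal to $W$. We refer to \cite{BPTZ18,BPT16} for existence, uniqueness, stability and comparison in a general filtration. The value function is
\[
  V(s,\omega)=\sup\big\{\esssup y_s:\ \mbox{all systems on }[s,T]\big\}.
\]
A system which is conditioned on an event of $\cF_s$ is again a system. Hence $V(s,\omega)=\sup E[\xi(X^{s,\omega})]$ when $f=0$. This is the problem of~\cite{Nutz12}, with controls adapted to an arbitrary filtration; see \cite{ElKarouiTan13} for the equivalence with the strong formulation under continuity assumptions in the control.

\begin{definition}\label{def:super}
A continuous function $v:[0,T]\times\Omega\to\R$ is a \emph{supersolution} if
\[
  |v(t,\omega)-v(t,\omega')|\le\varpi(\|\omega-\omega'\|_t)
\]
and if, for every $(s,\omega)$ and every system on $[s,T]$, the process $Y_t=v(t,X^{s,\omega})$ has the form
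\begin{equation}\label{eq:super}
  dY_t=-f(t,X,Y_t,z_t,\nu_t)\,dt+z_t\cdot dW_t+dN_t-dK_t .
\end{equation}
Here $\int z\cdot dW$ and $N$ are continuous square-integrable martingales, $\br{N,W}=0$, $K$ is continuous, increasing and square-integrable, and $N_s=K_s=0$.
\end{definition}

For $f=0$, condition~\eqref{eq:super} states that $Y$ is a supermartingale. The next result is the familiar half of the dynamic programming principle; we include the argument in our formulation.

\begin{proposition}\label{pr:value}
After replacing $\varpi$ by $C\varpi$, the value function $V$ is a supersolution.
\end{proposition}

\begin{proof}
(i) Let $X,X'$ solve the SDE on $[r,T]$ in the same system, with possibly random histories. Gronwall's lemma gives $E_r\|X-X'\|_T^2\le C\|X-X'\|_r^2$. By~\eqref{eq:concave} and the stability of BSDEs, the corresponding solutions of~\eqref{eq:BSDE} satisfy
\begin{equation}\label{eq:stability}
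  |y_r-y'_r|\le C\varpi(\|X-X'\|_r).
\end{equation}
Thus $V(r,\cdot)$ has the modulus $C\varpi$.

Let $s<t$. A system on $[s,T]$ restricts to one on $[t,T]$. Conversely, a system on $[t,T]$ can be extended to $[s,T]$ by adjoining an independent Brownian motion. If $y$ and $y'$ correspond to $(s,\omega)$ and $(t,\omega_{\cdot\wedge s})$, then~\eqref{eq:stability} and the a priori estimates show that $|y_s-E_s[y'_t]|$ is bounded by a multiple of $\varpi(\sqrt{t-s})+\sqrt{t-s}$, uniformly over the systems and for bounded $\omega$. It follows that $V$ is continuous.

(ii) Fix a system on $[s,T]$ and let $Y=V(\cdot,X)$. Denote by $\cE_{r,t}[\zeta]$ the time-$r$ value of the BSDE on $[r,t]$ with generator $f$ and terminal value $\zeta$. We claim that $\cE_{r,t}[Y_t]\le Y_r$. Let $\eta>0$. As $\Omega$ is separable, it suffices to argue on an event $A\in\cF_r$ of positive probability on which $\|X-\bar\omega\|_r\le\eta$ for some $\bar\omega\in\Omega$. Partition $A$ into countably many $B_j\in\cF_t$ such that $\|X-\omega^j\|_t\le\eta$ on $B_j$, and choose systems on $[t,T]$ whose BSDE solutions from $(t,\omega^j)$ satisfy $y^j_t\ge V(t,\omega^j)-\eta$ a.s. On the product of all these spaces, follow the given system, conditioned on $A$, during $[r,t]$, and then follow the $j$th system on $B_j$. This is a system on $[r,T]$. By~\eqref{eq:stability} and comparison, its BSDE solution from $(r,\bar\omega)$ is at least $\cE_{r,t}[Y_t]-C(\eta+\varpi(\eta))$ at time $r$. It is also at most $V(r,\bar\omega)\le Y_r+C\varpi(\eta)$, and the claim follows.

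(iii) Since $Y$ is continuous and its supremum is square-integrable, the claim extends to stopping times by discrete approximation. The nonlinear Doob--Meyer theorem \cite[Proposition~3.1]{BPT16} states that a c\`adl\`ag process with this property has a decomposition~\eqref{eq:super} with square-integrable components and predictable $K$. The components are continuous because $Y$ is.
\end{proof}

For $v=V$, the comparison theorem shows that $K=0$ in any system which attains $V(0,x)$. If $f=0$, we have more precisely
\begin{equation}\label{eq:gap}
  E[K_T]=V(0,x)-E[\xi(X)].
\end{equation}
From now on, $v$ is a fixed supersolution and $Y,z,N,K$ are as in~\eqref{eq:super}.

\section{Hedging in Discrete Time}\label{se:hedging}

Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a grid. A \emph{$\pi$-strategy} is a function
\[
  H_t(\omega)=\sum_{i<n}H^i(\omega)\1_{(t_i,t_{i+1}]}(t),
\]
where $H^i:\Omega\to\R^d$ is bounded, Borel and depends only on $\omega|_{[0,t_i]}$. In a system, we write $H_t$ for $H_t(X)$. In particular, a strategy does not observe the control. The aim of this section is the following result.

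\begin{theorem}\label{th:hedging}
Let $f=0$ and $|\sigma|_{\op}\le\osig$. Given a grid $\pi$ of mesh at most $h\le T$ and $\eps>0$, there is a $\pi$-strategy $H$ with $|H|\le6\varpi(\eps)/\eps$ such that, in every system,
\[
  P\Big\{Y_t\le Y_0+C\varpi(\eps)+\int_0^tH\cdot dM\ \mbox{ for all }t\Big\}\ge1-C\exp\Big(-\frac{\eps^2}{C\osig^2h}\Big).
\]
For the choice $\eps=\osig\sqrt h$, we also have
\[
  E\Big[\Big(Y_T-Y_0-\int_0^TH\cdot dM\Big)^+\Big]\le C\varpi(\osig\sqrt h).
\]
\end{theorem}

When $\mu=0$ and $v=V$, we have $M=X-x$, $Y_T=\xi(X)$, and $Y_0$ is the robust price of $\xi$. The theorem is proved at the end of the section. The lemmas leading to it are stated for general $f$ and $\sigma$, as they are needed in that form later on.

\subsection{Construction of the Strategy}

We first replace the squared uniform norm by an equivalent function with a one-sided Taylor expansion. Set
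\[
  \Phi_t(\omega)=(\|\omega\|_t-|\omega_t|)^2+|\omega_t|^2,\qquad
  p_t(\omega)=\big(4|\omega_t|-2\|\omega\|_t\big)\frac{\omega_t}{|\omega_t|},
\]
with the convention $0/|0|=0$. Clearly $\frac12\|\omega\|_t^2\le\Phi_t(\omega)\le\|\omega\|_t^2$ and $|p_t(\omega)|\le2\|\omega\|_t$.

\begin{lemma}\label{le:gauge}
For all $s\le t$ and $\omega\in\Omega$,
\[
  \Phi_t(\omega)\le\Phi_s(\omega)+p_s(\omega)\cdot(\omega_t-\omega_s)+7\sup_{s\le r\le t}|\omega_r-\omega_s|^2 .
\]
\end{lemma}

\begin{proof}
Let $x=\omega_s$, $e=x/|x|$, $y=\omega_t-\omega_s$, $m=\|\omega\|_s$ and $m'=\|\omega\|_t$, and let $y^*=\sup_{s\le r\le t}|\omega_r-x|$. After expanding $|x+y|^2$, it remains to show that
\[
  (m'-|x+y|)^2\le(m-|x|)^2-2(m-|x|)\,e\cdot y+6(y^*)^2 .
\]
If $m'=m$, this follows by expanding the left side and using $|x+y|\ge|x|+e\cdot y$. If $m'>m$, the maximum $m'$ is attained on $[s,t]$, so that $m-|x|\le y^*$ and $m'-|x+y|\le2y^*$. Then the left side is at most $4(y^*)^2$ and the right side is at least $4(y^*)^2$.
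\end{proof}

Fix $\eps>0$ and consider the inf-convolution
\[
  v^\eps(t,\omega)=\inf_{\omega'\in\Omega}\Big\{v(t,\omega')+\frac{\varpi(\eps)}{\eps^2}\,\Phi_t(\omega-\omega')\Big\}.
\]
By~\eqref{eq:concave}, we have $\varpi(r)\le\varpi(\eps)(\frac32+\frac{r^2}{2\eps^2})$ and therefore
\begin{equation}\label{eq:infconv}
  v-\tfrac32\varpi(\eps)\le v^\eps\le v .
\end{equation}
The infimum can be restricted to a fixed dense sequence in $\Omega$; in particular, $v^\eps$ is Borel. Given a tolerance $0<\eta\le\varpi(\eps)/2$, let $\gamma^t(\omega)\in\Omega$ be the first element of that sequence which attains the infimum up to $\eta$. Then $\gamma^t$ is Borel, takes countably many values and depends only on $\omega|_{[0,t]}$. Comparing with $\omega'=\omega$ shows that $r=\|\omega-\gamma^t(\omega)\|_t/\eps$ satisfies $r^2/2\le1+r+1/2$; that is,
\begin{equation}\label{eq:close}
  \|\omega-\gamma^t(\omega)\|_t\le3\eps .
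\end{equation}
We define
\begin{equation}\label{eq:defH}
  H^\eps(t,\omega)=\frac{\varpi(\eps)}{\eps^2}\,p_t\big(\omega-\gamma^t(\omega)\big),\qquad\mbox{so that}\quad|H^\eps|\le\frac{6\varpi(\eps)}{\eps}.
\end{equation}

\subsection{An Exponential Estimate}

The next lemma is the core of the paper. It states that $v^\eps$, hedged with a constant position over one period, is almost a supermartingale even after exponentiation.

\begin{lemma}\label{le:oneStep}
There is a constant $C_0$, depending only on $\kappa$ and $T$, with the following property. Consider a system, times $s<t$ with $\Delta:=t-s\le h$, and a stopping time $\rho$ with values in $[s,t]$ such that $|\sigma_r|_{\op}\le\osig$ for $s<r\le\rho$. Set $H=H^\eps(s,X)$ and
\begin{gather}
  \lambda=\frac{\eps^2}{C_0\,\osig^2h\,\varpi(\eps)},\label{eq:lambda}\\
  \zeta=v^\eps(\rho,X)-v^\eps(s,X)-H\cdot(M_\rho-M_s)+\int_s^\rho f(r,X,Y_r,\sigma_r^\top H,\nu_r)\,dr.\nonumber
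\end{gather}
Then $E_s[e^{\lambda\zeta}]\le\exp\big(\lambda\eta+\lambda C_0\varpi(\eps)\Delta+\kappa^2\Delta\big)$.
\end{lemma}

\begin{proof}
(i) \emph{The tilted measure.} Note that $\zeta\in L^2(P)$. For $k\ge1$, let
\[
  \zeta_k=(\zeta\wedge k)\vee(-k),\qquad c_k=\log E_s[e^{\lambda\zeta_k}],\qquad\cD=e^{\lambda\zeta_k-c_k},
\]
and define $Q$ by $dQ/dP=\cD$. The density process $(\cD_r)$ is bounded, bounded away from zero, and equal to one on $[0,s]$. Write $d\br{\cD,W}_r=\cD_{r-}\theta_r\,dr$. Then $\theta=0$ on $[0,s]$, the variable $\int|\theta|^2\,dr$ has moments of all orders, and $W^\theta=W-\int\theta\,dr$ is a $Q$-Brownian motion.

(ii) \emph{The guide.} The triplet $(Q,W^\theta,\nu)$ defines a system on $[s,T]$. Let $X'$ solve~\eqref{eq:SDE} in that system with the history $\gamma=\gamma^s(X)$. All expectations below are conditional on $\cF_s$, so we may argue on an event where $\gamma$ is constant. Thus $Y'=v(\cdot,X')$ has a decomposition~\eqref{eq:super} with respect to $W^\theta$, with an integrand $z'$. Write $\mu'_r,\sigma'_r$ for the coefficients along $X'$ and let
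\[
  \beta_r=-\kappa\,\frac{z'_r-\sigma_r'^\top H}{|z'_r-\sigma_r'^\top H|}\,\1_{(s,\rho]}(r).
\]
Define $R$ by $dR/dQ=\cE(\int\beta\cdot dW^\theta)_T$, where $\cE(\cdot)$ is the stochastic exponential. Then $W^R=W^\theta-\int\beta\,dr$ is an $R$-Brownian motion. We abbreviate $\bar E=E^R_s$. By the choice of $\beta$ and the Lipschitz property of $f$,
\[
  z'_r\cdot\beta_r-f(r,X',Y'_r,z'_r,\nu_r)\le\beta_r\cdot\sigma_r'^\top H-f(r,X',Y'_r,\sigma_r'^\top H,\nu_r)\quad\mbox{on }(s,\rho].
\]
The local martingale part of $Y'$ under $R$ is a true martingale, since $dR/dQ\in L^2(Q)$. Hence
\begin{equation}\label{eq:guide}
  \bar E[Y'_\rho]\le v(s,\gamma)+\bar E\int_s^\rho\big[\beta_r\cdot\sigma_r'^\top H-f(r,X',Y'_r,\sigma_r'^\top H,\nu_r)\big]\,dr .
\end{equation}

(iii) \emph{The distance to the guide.} The difference $D=X-X'$ satisfies $\|D\|_s\le3\eps$ by~\eqref{eq:close}, and on $[s,T]$,
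\[
  dD_r=\big[\mu_r-\mu_r'+(\sigma_r-\sigma'_r)\beta_r\big]\,dr+(\sigma_r-\sigma_r')\,dW^R_r+\sigma_r\theta_r\,dr .
\]
The first two coefficients are bounded by $C\|D\|_r$. For the last one, set
\[
  I=\bar E\int_s^\rho\sigma_r\theta_r\,dr,\qquad\Theta=\osig^2h\,\bar E\int_s^T|\theta_r|^2\,dr\ \ge\ \bar E\Big[\Big(\int_s^\rho|\sigma_r\theta_r|\,dr\Big)^2\Big].
\]
Doob's inequality and Gronwall's lemma yield
\begin{equation}\label{eq:gronwall}
  \bar E\|D\|_\rho^2\le C(\eps^2+\Theta),\qquad\bar E\sup_{s\le r\le\rho}|D_r-D_s|^2\le C(\Delta\eps^2+\Theta).
\end{equation}
As $|p_s(D)|\le6\eps$, we also have $\bar E[p_s(D)\cdot(D_\rho-D_s)]\le p_s(D)\cdot I+C(\Delta\eps^2+\Theta)$. Lemma~\ref{le:gauge} and~\eqref{eq:defH} now give
\begin{equation}\label{eq:gaugeStep}
  \frac{\varpi(\eps)}{\eps^2}\bar E[\Phi_\rho(D)]\le\frac{\varpi(\eps)}{\eps^2}\Phi_s(D)+H\cdot I+C\varpi(\eps)\Big(\Delta+\frac\Theta{\eps^2}\Big).
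\end{equation}
On the other hand, $dM=\sigma(\theta+\beta)\,dr+\sigma\,dW^R$, so that
\begin{equation}\label{eq:gains}
  \bar E[H\cdot(M_\rho-M_s)]=H\cdot I+\bar E\int_s^\rho\beta_r\cdot\sigma_r^\top H\,dr .
\end{equation}
By the definitions of $v^\eps$ and $\gamma$,
\[
  v^\eps(\rho,X)\le Y'_\rho+\frac{\varpi(\eps)}{\eps^2}\Phi_\rho(D),\qquad
  v(s,\gamma)+\frac{\varpi(\eps)}{\eps^2}\Phi_s(D)\le v^\eps(s,X)+\eta .
\]
We combine this with \eqref{eq:guide}, \eqref{eq:gaugeStep} and~\eqref{eq:gains}. The terms $H\cdot I$ cancel, and we obtain
\[
  \bar E[\zeta]\le\eta+C\varpi(\eps)\Big(\Delta+\frac\Theta{\eps^2}\Big)+\bar E\int_s^\rho g_r\,dr,
\]
where
\[
  g_r=\beta_r\cdot(\sigma'_r-\sigma_r)^\top H+f(r,X,Y_r,\sigma_r^\top H,\nu_r)-f(r,X',Y'_r,\sigma_r'^\top H,\nu_r).
\]
Using $|Y_r-Y'_r|\le\varpi(\|D\|_r)$, \eqref{eq:concave} and~\eqref{eq:defH}, we have $|g_r|\le C\varpi(\eps)(1+\|D\|_r^2/\eps^2)$. In view of~\eqref{eq:gronwall}, there is a constant $C_1$ such that $\bar E[\zeta]\le\eta+C_1\varpi(\eps)(\Delta+\Theta/\eps^2)$. With $C_0=4C_1$, this reads
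\begin{equation}\label{eq:transport}
  \lambda\bar E[\zeta]\le\lambda\eta+\lambda C_1\varpi(\eps)\Delta+\frac14\bar E\int_s^T|\theta_r|^2\,dr .
\end{equation}

(iv) \emph{The entropy.} Let $\cD'=\cE(\int\theta\cdot dW)_T$. Then
\[
  \bar E[\cD'/\cD]=E_s\Big[\cE\Big(\int(\theta+\beta)\cdot dW\Big)_T\Big]\le1,
\]
and Jensen's inequality implies
\[
  \bar E[\log\cD]\ge\bar E[\log\cD']=\bar E\int_s^T\big(\tfrac12|\theta_r|^2+\theta_r\cdot\beta_r\big)\,dr\ge\frac14\bar E\int_s^T|\theta_r|^2\,dr-\kappa^2\Delta .
\]
Since $c_k=\lambda\bar E[\zeta_k]-\bar E[\log\cD]$ and $\zeta_k\le\zeta+(\zeta+k)^-$, it follows from~\eqref{eq:transport} that
\[
  c_k\le\lambda\eta+\lambda C_1\varpi(\eps)\Delta+\kappa^2\Delta+\lambda\bar E[(\zeta+k)^-].
\]
We have $c_k\ge-\lambda k$, hence $\cD\le1$ on $\{\zeta<-k\}$. By the Cauchy--Schwarz inequality under $Q$, the last expectation is thus at most $CE_s[((\zeta+k)^-)^2]^{1/2}$, which tends to zero. The result follows by Fatou's lemma.
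\end{proof}

Given a piecewise constant strategy $H$, we introduce the hedging error
\begin{equation}\label{eq:defS}
  S_t=Y_t-\int_0^tH_r\cdot dM_r+\int_0^tf(r,X,Y_r,\sigma_r^\top H_r,\nu_r)\,dr .
\end{equation}

\begin{lemma}\label{le:manySteps}
Let $s=t_0<\dots<t_n=T$ have mesh at most $h$, let $\eta\le\varpi(\eps)/2n$, and suppose that $H=H^\eps(t_i,X)$ on $(t_i,t_{i+1}]$. If $\rho\in[s,T]$ is a stopping time such that $|\sigma_r|_{\op}\le\osig$ for $s<r\le\rho$, and $\lambda$ is given by~\eqref{eq:lambda}, then
\begin{equation}\label{eq:manySteps}
  E_s\big[\exp\big(\lambda(S_\rho-S_s-C\varpi(\eps))\big)\big]\le e^{\kappa^2T}.
\end{equation}
In particular, $E_s[(S_\rho-S_s)^+]\le C\varpi(\eps)(1+\osig^2h/\eps^2)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:oneStep} on $[t_i,t_{i+1}]$ with the stopping time $(\rho\vee t_i)\wedge t_{i+1}$ and call the resulting variable $\zeta^i$. Successive conditioning yields
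\[
  E_s\Big[\exp\Big(\lambda\sum_i\zeta^i\Big)\Big]\le\exp\big(\lambda n\eta+\lambda C_0T\varpi(\eps)+\kappa^2T\big).
\]
The sum telescopes, and $\sum_i\zeta^i\ge S_\rho-S_s-\frac32\varpi(\eps)$ by~\eqref{eq:infconv}. This proves~\eqref{eq:manySteps}. The last claim follows from $x^+\le a+\lambda^{-1}e^{\lambda(x-a)}$ for $a\ge0$.
\end{proof}

For a grid $\pi$ with $n$ cells, we denote by $H^{\pi,\eps}$ the $\pi$-strategy given by $H^i=H^\eps(t_i,\cdot)$ with the tolerance $\eta=\varpi(\eps)/2n$.

\begin{proof}[Proof of Theorem~\ref{th:hedging}]
Take $H=H^{\pi,\eps}$ and let $C$ be the constant in~\eqref{eq:manySteps}. Let $\rho$ be the first time when $S-S_0$ reaches $(C+1)\varpi(\eps)$, capped at $T$. By~\eqref{eq:manySteps} and Markov's inequality, this level is reached with probability at most $e^{\kappa^2T}e^{-\lambda\varpi(\eps)}$, and $\lambda\varpi(\eps)=\eps^2/C_0\osig^2h$. The second claim is the last assertion of Lemma~\ref{le:manySteps}.
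\end{proof}

\section{Path Regularity of the Integrand}\label{se:regularity}

We can now state the main result. Predictability on $\Omega$ refers to the raw canonical filtration. In a system, we use the continuous increasing process
\[
  \Sigma_t=1+\sup_{r,u}|\sigma(r,0,u)|_{\op}+\kappa\|X\|_t ,
\]
which dominates $|\sigma_t|_{\op}$.

\begin{theorem}\label{th:regularity}
Let $v$ be a supersolution. There is a predictable function $Z:[0,T]\times\Omega\to\R^d$ such that, in every system and with $Z_t=Z_t(X)$,
\begin{equation}\label{eq:2bsde}
  Y_t=Y_T+\int_t^Tf(r,X,Y_r,\sigma_r^\top Z_r,\nu_r)\,dr-\int_t^TZ_r\cdot dM_r+K_T-K_t .
\end{equation}
In the Lipschitz case, $|Z|\le6L$. Let $\pi$ be a grid of mesh at most $h\le T$.
\begin{enumerate}
\item[\rm(i)] If $|\sigma|_{\op}\le\osig$, there is a $\pi$-strategy $H$ such that, in every system,
\[
  E\int_0^T|\sigma_t^\top(Z_t-H_t)|^2\,dt\le C\delta\,\big(\delta+E[K_T]\big),\qquad\delta=\varpi(\osig\sqrt h).
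\]
\item[\rm(ii)] In general, there is a $\pi$-strategy $H$ such that, in every system,
\[
  E\int_0^T|\sigma_t^\top(Z_t-H_t)|^2\,dt\le C\delta\,E\big[\delta\,\Sigma_T^4+\Sigma_T^2K_T\big],\qquad\delta=\varpi(\sqrt h).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $x$, the a priori estimates for supersolutions~\cite{BPTZ18} show that $K_T$ is bounded in $L^2$ uniformly over the systems. In the Lipschitz case, the error in~(ii) is therefore $O(\sqrt h)$ uniformly in the control, and $O(h)$ when $K=0$. For $v=V$, the latter case includes all optimal controls and all ordinary BSDEs. If moreover $f=0$, then by~\eqref{eq:gap} the order $h$ in~(i) holds for every $\sqrt h$-optimal control.

The representation~\eqref{eq:2bsde} is a by-product of the estimate. In contrast to~\cite{Nutz12}, it uses neither the invertibility of $\sigma$ nor a predictable representation property; see also~\cite{PTZ18} for existence results without these conditions.
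\end{remark}

The proof needs two lemmas. All stopping times take values in $[0,T]$. We first extend Lemma~\ref{le:manySteps} to initial times which are not on the grid.

\begin{lemma}\label{le:oneSided}
Let $H=H^{\pi,\eps}$ and let $S$ be given by~\eqref{eq:defS}. If $\tau\le\rho$ are stopping times such that $|\sigma_r|_{\op}\le\osig$ for $\tau<r\le\rho$, then
\[
  E_\tau[(S_\rho-S_\tau)^+]\le C\varpi(\eps)\big(1+\osig^2h/\eps^2\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $\tau=s<T$ is deterministic and let $t'$ be the first grid point after $s$. Define $H'$ by $H'=H^\eps(s,X)$ on $(s,t']$, with the same tolerance, and by $H'=H$ elsewhere. The corresponding error $S'$ satisfies the claim by Lemma~\ref{le:manySteps}. The increments $S_\rho-S_s$ and $S'_\rho-S'_s$ differ by a stochastic integral and a Lebesgue integral over $(s,\rho\wedge t']$. By~\eqref{eq:defH}, the conditional $L^1$-norm of this difference is at most $C\osig\sqrt h\,\varpi(\eps)/\eps$, which is of the required order.

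If $\tau$ has finitely many values, we apply this for each value $s$ to the stopping time which equals $\rho$ on $\{\tau=s\}$ and $s$ otherwise. In general, choose finitely valued $\tau_k\downarrow\tau$, consider the pairs $(\tau_k,\rho\vee\tau_k)$, and use the continuity of $S$ and Fatou's lemma.
\end{proof}

The second lemma says that a semimartingale which cannot go up by much has to pay for its quadratic variation with its drift.

\begin{lemma}\label{le:crossing}
Let $S=S_0+\widetilde N-A$, where $\widetilde N$ is a continuous square-integrable martingale and $A$ is continuous with integrable variation. Let $\tau\le\rho$ be stopping times and $\delta>0$. Suppose that $E_{\tau'}[(S_{\rho'}-S_{\tau'})^+]\le\delta$ for all stopping times $\tau\le\tau'\le\rho'\le\rho$. Then
\[
  E_\tau\big[\br{\widetilde N}_\rho-\br{\widetilde N}_\tau\big]\le32\,\delta^2\1_{\{\tau<\rho\}}+16\,\delta\,E_\tau\int_\tau^\rho|dA| .
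\]
\end{lemma}

\begin{proof}
Let $\tau_0=\tau$ and $\tau_{k+1}=\inf\{t\ge\tau_k:|S_t-S_{\tau_k}|\ge4\delta\}\wedge\rho$. By continuity, $\tau_k=\rho$ eventually. Write $\Delta_k$ for an increment over $[\tau_k,\tau_{k+1}]$, and set $q_k=P(\tau_k<\rho\,|\,\cF_\tau)$ and $\alpha=E_\tau\int_\tau^\rho|dA|$. It\^o's formula gives
\[
  E_\tau[\Delta_k\br{\widetilde N}]=E_\tau[(\Delta_kS)^2]+2E_\tau\int_{\tau_k}^{\tau_{k+1}}(S-S_{\tau_k})\,dA\le16\delta^2q_k+8\delta E_\tau\int_{\tau_k}^{\tau_{k+1}}|dA| .
\]
Moreover, $|\Delta_kS|=4\delta$ on $\{\tau_{k+1}<\rho\}$, and the hypothesis yields
\[
  E_\tau[\Delta_kA]=-E_\tau[\Delta_kS]=E_\tau|\Delta_kS|-2E_\tau[(\Delta_kS)^+]\ge4\delta q_{k+1}-2\delta q_k .
\]
Summing the second inequality, we find $\sum_{k\ge0}q_k\le2q_0+\alpha/2\delta$. It remains to sum the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regularity}]
(a) \emph{A local estimate.} Let $H=H^{\pi,\eps}$ and fix a system. By~\eqref{eq:super}, the error~\eqref{eq:defS} has the form $S=Y_0+N^H-A$, where
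\[
  N^H=\int(z-\sigma^\top H)\cdot dW+N,\qquad|dA|\le dK+\kappa|z-\sigma^\top H|\,dt .
\]
Let $\tau\le\rho$ be such that $|\sigma_r|_{\op}\le\osig$ on $(\tau,\rho]$, and set $\delta=\varpi(\eps)(1+\osig^2h/\eps^2)$. By Lemma~\ref{le:oneSided}, we may apply Lemma~\ref{le:crossing} with $C\delta$. The contribution of $\kappa|z-\sigma^\top H|$ is absorbed into the left side by Young's inequality, since $d\br{N^H}=|z-\sigma^\top H|^2\,dt+d\br N$. We arrive at
\begin{equation}\label{eq:local}
  E_\tau\big[\br{N^H}_\rho-\br{N^H}_\tau\big]\le C\delta^2\1_{\{\tau<\rho\}}+C\delta\,E_\tau[K_\rho-K_\tau].
\end{equation}

(b) \emph{The global estimates.} If $\sigma$ is bounded, take $\eps=\osig\sqrt h$, $\tau=0$ and $\rho=T$. Then $E\br{N^H}_T$ satisfies the bound in~(i).

In general, take $\eps=\sqrt h$ and $\tau_k=\inf\{t:\Sigma_t\ge2^k\}\wedge T$, so that $\tau_0=0$. On $(\tau_k,\tau_{k+1}]$, we can use~\eqref{eq:local} with $\osig=2^{k+1}$, hence with $\delta\le5\cdot4^k\varpi(\sqrt h)$. As $2^k\le\Sigma_T$ on $\{\tau_k<\tau_{k+1}\}$, summation over $k$ shows that $E\br{N^H}_T$ satisfies the bound in~(ii).

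Letting $h\to0$, we see that $N=0$. It remains to find a predictable function $Z$ such that $z=\sigma^\top Z$ in every system.

(c) \emph{Construction of $Z$.} Choose grids of mesh $h_k$ with $\varpi(\sqrt{h_k})\le4^{-k}$, and let $H^{(k)}$ be the strategies used for~(ii). In every system, $\sum_k2^kE\int|z-\sigma^\top H^{(k)}|^2\,dt<\infty$. For $(t,\omega)\in[0,T]\times\Omega$, consider the subspace
\[
  \cV_t(\omega)=\Big\{w\in\R^d:\ \sum_k2^k\big|w\cdot\big(H^{(k+1)}_t(\omega)-H^{(k)}_t(\omega)\big)\big|^2<\infty\Big\}
\]
and the orthogonal projection $\Pi_t(\omega)$ onto it.

The function $\Pi$ is predictable. Indeed, write the partial sums of the series as $w^\top G_kw$ with symmetric matrices $G_k$, and let $B$ be the decreasing limit of $B_k=(\mathrm{Id}+G_k)^{-1}$. Then $(B_kw)^\top G_j(B_kw)\le|w|^2$ for $j\le k$, so the range of $B$ is contained in $\cV$. Moreover, $|w|^4\le(w^\top B_kw)(w^\top B_k^{-1}w)$ shows that $B$ is injective on $\cV$. Thus $\cV$ is the range of the predictable matrix $B$.

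By the definition of $\cV$, the limit $Z=\lim_k\Pi H^{(k)}$ exists everywhere. In any system, the columns of $\sigma_t$ belong to $\cV_t(X)$ and $\sigma^\top H^{(k)}\to z$, both $dt\times P$-a.e. Hence $\sigma^\top Z=z$. In the Lipschitz case, $|Z|\le6L$ by~\eqref{eq:defH}.
\end{proof}

\subsection{The Elliptic Case}

In the rest of this section we assume that
\begin{equation}\label{eq:elliptic}
  \usig^2\,\mathrm{Id}\le\sigma\sigma^\top\le\osig^2\,\mathrm{Id}\quad\mbox{for some}\quad0<\usig\le\osig .
\end{equation}
Then $Z$ is unique $dt\times P$-a.e.\ in every system, and the estimate can be stated in terms of $Z$ alone. Given $h\in(0,T)$, let $\pi^0$ and $\pi^1$ be the grids formed by $0$, $T$ and the even, respectively odd, multiples of $h$ in $(0,T)$. Let $H^{[0]}$ and $H^{[1]}$ be the corresponding strategies from Theorem~\ref{th:regularity}(i), and set
\[
  g_t=|Z_t-H^{[0]}_t|^2+|Z_t-H^{[1]}_t|^2 .
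\]
Any two consecutive cells of the grid with step $h$ lie in a common cell of $\pi^0$ or of $\pi^1$. For $r,t$ in two such cells, it follows that
\begin{equation}\label{eq:twoGrids}
  |Z_t-Z_r|^2\le2g_t+2g_r .
\end{equation}
Integrating~\eqref{eq:twoGrids} gives the following.

\begin{corollary}\label{co:shift}
Under~\eqref{eq:elliptic}, we have in every system that
\[
  E\int_0^{T-h}|Z_{t+h}-Z_t|^2\,dt\le C\usig^{-2}\delta\,\big(\delta+E[K_T]\big),\qquad\delta=\varpi(\osig\sqrt h).
\]
In the Lipschitz case, the paths of $Z$ thus belong a.s.\ to the Sobolev space $W^{\alpha,2}(0,T)$ for all $\alpha<1/4$, and for all $\alpha<1/2$ if $K=0$.
\end{corollary}

The strategy in Theorem~\ref{th:hedging} was built from a regularization of $v$. We now show that the solution of the 2BSDE itself yields a discrete hedge with a shortfall of the same order.

\begin{proposition}\label{pr:ownDelta}
Assume~\eqref{eq:elliptic}, $f=0$ and $\varpi(r)=Lr$. Let $h=T/n$ and $t_i=ih$, and let $\bar H$ be the strategy given by
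\[
  \bar H^0=0,\qquad\bar H^i=\frac1h\int_{t_{i-1}}^{t_i}Z_t\,dt\quad\mbox{for }i\ge1 .
\]
Then, in every system and for all $r\ge0$,
\[
  P\Big\{\sup_t\Big(Y_t-Y_0-\int_0^t\bar H\cdot dM\Big)\ge r\Big\}\le2\exp\Big(-\frac{r\,\usig^2}{CL\osig^3\sqrt h}\Big).
\]
\end{proposition}

\begin{proof}
(i) Let $\bar N=\int(Z-\bar H)\cdot dM$ and $S=\bar N-K$; then $S$ is the process in the statement. By~\eqref{eq:twoGrids} and Jensen's inequality,
\[
  \int_{t_i}^{t_{i+1}}|Z-\bar H|^2\,dt\le2\int_{t_{i-1}}^{t_{i+1}}g\,dt\quad\mbox{for}\quad i\ge1.
\]
Given stopping times $\tau\le\rho$, we use this when $[t_{i-1},t_{i+1}]\subseteq[\tau,\rho]$. At most three other cells meet $(\tau,\rho)$, and on these we use $|Z-\bar H|\le12L$. Thus $\int_\tau^\rho|Z-\bar H|^2\,dt\le4\int_\tau^\rho g\,dt+CL^2h$. Together with~\eqref{eq:local}, this yields
\begin{equation}\label{eq:localBar}
  E_\tau\big[\br{\bar N}_\rho-\br{\bar N}_\tau\big]\le\delta^2+\delta\,E_\tau[K_\rho-K_\tau],\qquad\delta=CL\osig^3\usig^{-2}\sqrt h .
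\end{equation}

(ii) Let $\tau_0=0$, $\tau_{k+1}=\inf\{t\ge\tau_k:|S_t-S_{\tau_k}|\ge2\delta\}\wedge T$ and $w=(S_{\tau_{k+1}}-S_{\tau_k})/2\delta\in[-1,1]$. We argue on $\{\tau_k<T\}$. It\^o's formula and~\eqref{eq:localBar} give
\[
  4\delta^2E_{\tau_k}[w^2]\le\delta^2+5\delta E_{\tau_k}[K_{\tau_{k+1}}-K_{\tau_k}]=\delta^2-10\delta^2E_{\tau_k}[w].
\]
As $E_{\tau_k}[w]\le0$, it follows that $E_{\tau_k}[w]\le\frac1{12}-\frac13E_{\tau_k}[w^2]$. Using $e^{w/6}\le1+\frac w6+\frac{w^2}{36}$ and $\1_{\{\tau_{k+1}<T\}}\le w^2$, we obtain
\[
  E_{\tau_k}\Big[e^{w/6}\Big(1+\tfrac1{50}\1_{\{\tau_{k+1}<T\}}\Big)\Big]\le1+\tfrac1{72}-\Big(\tfrac1{36}-\tfrac{e^{1/6}}{50}\Big)E_{\tau_k}[w^2]\le1+\tfrac1{50}.
\]
Hence $\exp(S_{\tau_k}/12\delta)\,(1+\frac1{50}\1_{\{\tau_k<T\}})$ is a supermartingale in $k$. Since $\sup_tS_t\le\sup_kS_{\tau_k}+2\delta$, the maximal inequality gives $P\{\sup_tS_t\ge r\}\le2e^{-r/12\delta}$.
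\end{proof}

\section{Sharpness of the Rates}\label{se:sharp}

In this section, we show that the powers of $h$ obtained in the Lipschitz case are optimal. We take $d=d'=1$, $T=1$, $x=0$, $\mu=0$, $f=0$ and $\sigma(t,\omega,u)=u$. The grid $\pi$ is uniform with step $h=1/n$, and $Z$ is the integrand associated with $v=V$.

\begin{example}\label{ex:classical}
Let $U=\{1\}$ and $\xi(\omega)=|\omega_1-\omega_{1-h}|$, so that $K=0$. For any $\pi$-strategy $H$, independence and symmetry show that $E[\int H\,dW\,|\,\xi]=0$. By Jensen's inequality,
\[
  E\int_0^1|Z-H|^2\,dt\ge\mathrm{Var}(\xi),\qquad E\Big[\Big(\xi-E\xi-\int_0^1H\,dW\Big)^+\Big]\ge E[(\xi-E\xi)^+].
\]
The right sides are positive multiples of $h$ and $\sqrt h$. Thus the term $\delta^2$ in Theorem~\ref{th:regularity} and the order of the shortfall in Theorem~\ref{th:hedging} cannot be improved.
\end{example}

\begin{example}\label{ex:tanaka}
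Let $U=[0,1]$ and $\xi(\omega)=-|\omega_1|$. Then $V(t,\omega)=-|\omega_t|$. Under the control $\nu\equiv1$, Tanaka's formula shows that $Z=-\sgn W$ and that $K$ is the local time of $W$ at zero. There is a constant $c>0$ such that
\begin{equation}\label{eq:signBound}
  E\int_0^1|\sgn W_t+H_t|^2\,dt\ge c\sqrt h
\end{equation}
whenever $H_t$ is $\cF_{t_i}$-measurable for $t\in(t_i,t_{i+1}]$. Indeed, the event $\{|W_{t_i}|\le\sqrt h\}$ has probability at least a multiple of $\sqrt h$, and on that event the conditional variance of $\sgn W_t$ is bounded below for $t\ge t_i+h/2$. Thus the term $\delta E[K_T]$ is needed as well.
\end{example}

The kink in Example~\ref{ex:tanaka} survives because the controller can stop the process. If $U$ is bounded away from zero, stopping is impossible. But with a path-dependent reward, the controller can \emph{announce} that the process should count as stopped, by switching to the low volatility. This leads to the following result on the nondegenerate $G$-expectation.

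\begin{theorem}\label{th:sharp}
Let $U=[a,b]$ with $0<a<b$. There is a constant $c>0$ with the following property. For every sufficiently small $h=1/n$, there is a $1$-Lipschitz functional $\xi$ such that, under the control $\nu\equiv b$,
\[
  E\int_0^1|Z_t-H_t|^2\,dt\ge\frac{c\sqrt h}{\log^2(1/h)}\quad\mbox{for every $\pi$-strategy }H.
\]
\end{theorem}

For the rest of the section, constants depend only on $a$ and $b$, the step $h$ is small, and $\ell=\log(1/h)$. We begin with a family of tests for the volatility. Let $A$ be a large constant, $m=\lceil A\ell\rceil$, and $r_k=2^kh$ for $k\ge0$. A \emph{$k$-window} is an interval $I=[jmr_k^2,(j+1)mr_k^2]\subseteq[0,1]$ with integer $j$. We divide it into $m$ steps of length $r_k^2$, denote the increments of $\omega$ over these steps by $\Delta_i\omega$, and set
\[
  q_I(\omega)=\Big(\frac1{mr_k^2}\sum_{i=1}^m(\Delta_i\omega)^2\Big)^{1/2},\qquad\mbox{so that}\quad|q_I(\omega)-q_I(\omega')|\le\frac{2\|\omega-\omega'\|_1}{r_k}.
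\]
We say that $\omega$ is \emph{regular} on an interval if, for all $r,r'$ in that interval,
\begin{equation}\label{eq:regularPath}
  |\omega_r-\omega_{r'}|\le A\sqrt\ell\,\big(\sqrt{|r-r'|}+h\big).
\end{equation}
Let $g=(b-a)/4$. We fix $A$ so large that the following two statements hold for every $t$ and every system on $[t,1]$.
\begin{itemize}
\item[(P1)] If $\nu$ is a constant $u$, then with probability at least $1-h^6$, we have $|q_I(X)-u|\le g$ for all windows $I\subseteq[t,1]$.
\item[(P2)] With probability at least $1-h^6$, the path $X$ is regular on $[t,1]$.
\end{itemize}
The first holds because there are at most $2h^{-2}$ windows and $mq_I^2/u^2$ has a $\chi^2$-distribution with $m$ degrees of freedom. The second follows from the exponential martingale inequality, applied on all intervals whose endpoints lie in a grid of mesh $h^2$.

For $s\in[0,1]$, let $\cC_s$ be the set of all paths such that $q_I\ge b-g$ for every window $I\subseteq[0,s]$ and $q_I\le a+g$ for every window $I\subseteq[s,1]$. With $\Lambda=A'\ell$ for a further large constant $A'$, define
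\[
  \xi(\omega)=\sup\big\{-|\omega'_s|-\Lambda\|\omega-\omega'\|_1:\ s\in[0,1],\ \omega'\in\cC_s\big\}.
\]
This functional is $\Lambda$-Lipschitz, and $-\Lambda\|\omega\|_1\le\xi(\omega)\le0$ because $0\in\cC_0$.

The time $s$ in this supremum may anticipate the future. The next lemma shows that the controller gains almost nothing from that. Let $\rho_k(\omega)$ be the right endpoint of the first $k$-window with $q_I(\omega)<(a+b)/2$, and let $\rho_k=1$ if there is none. These are stopping times. Set
\[
  J_k=(\rho_k,\rho_k+8mr_k^2],\qquad\phi=\1_{[0,1]\setminus\bigcup_kJ_k},\qquad\Gamma(\omega)=\int_0^1\phi_t(\omega)\,d|\omega_t| .
\]
Windows exist for at most $C\ell$ values of $k$. Hence $\phi$ is a simple predictable process, $\Gamma$ is a finite sum of increments, and $|\Gamma(\omega)|\le C\ell\|\omega\|_1$.

\begin{lemma}\label{le:pathwise}
Let $A'$ be large enough. If $\omega_0=0$ and $\omega$ satisfies~\eqref{eq:regularPath} on $[0,1]$ with $2A$ in place of $A$, then $\xi(\omega)\le-\Gamma(\omega)+C\ell h$.
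\end{lemma}

\begin{proof}
Fix $s$ and $\omega'\in\cC_s$, and let $e=\|\omega-\omega'\|_1$. Let $j$ be the smallest index with $2e/r_j<g$; then $r_j\le h+4e/g$. For $k\ge j$, we have $q_I(\omega)>(a+b)/2$ for all $k$-windows in $[0,s]$ and $q_I(\omega)<(a+b)/2$ for all $k$-windows in $[s,1]$. Therefore,
\[
  s\le\rho_k\le s+2mr_k^2\quad\mbox{for all}\quad k\ge j .
\]
It follows that $J_k\supseteq(\rho_k,s+8mr_k^2]$ and $\rho_{k+1}\le s+8mr_k^2$ for $k\ge j$. Consequently,
\[
  \bigcup_{k\ge j}J_k=(\rho^*,\infty),\qquad\mbox{where}\quad\rho^*=\min_{k\ge j}\rho_k\in[s,s+2mr_j^2].
\]
Thus $\{\phi=1\}$ is obtained from $[0,\rho^*]$ by removing $\bigcup_{k<j}J_k$. The removed part consists of at most $j$ disjoint intervals, and the square roots of their lengths add up to at most $\sum_{k<j}\sqrt{8m}\,r_k\le\sqrt{8m}\,r_j$. Using the regularity of $\omega$ on these intervals and on $[s,\rho^*]$, as well as $jh\le r_j$, we find
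\[
  \big|\Gamma(\omega)-|\omega_s|\big|\le C\sqrt{\ell m}\,r_j\le C\ell(h+e),
\]
where $C$ does not depend on $A'$. Hence $-|\omega'_s|-\Lambda e\le-\Gamma(\omega)+C\ell h+(C\ell+1-\Lambda)e$, and the last term is nonpositive for large $A'$.
\end{proof}

Let $\cG$ be the set of all $\omega\in\cC_1$ which start at zero and are regular on $[0,1]$. Along these paths, the value function is almost the one of Example~\ref{ex:tanaka}.

\begin{lemma}\label{le:kink}
For all $\omega\in\cG$ and $t\in[0,1]$, we have $\big|V(t,\omega)+|\omega_t|\big|\le C\ell h$.
\end{lemma}

\begin{proof}
Let $X=X^{t,\omega}$ in any system on $[t,1]$. As $\omega\in\cC_1$, we have $\phi(X)=1$ on $[0,t]$. Since $|X|$ is a submartingale on $[t,1]$ and $\phi\ge0$ is predictable, it follows that $E[\Gamma(X)]\ge|\omega_t|$. If $X$ is regular on $[t,1]$, then Lemma~\ref{le:pathwise} applies to $X$. On the complementary event, whose probability is at most $h^6$ by~(P2), we use $\xi(X)+\Gamma(X)\le C\ell\|X\|_1$. The $L^2$-norm of $\|X\|_1$ is at most $C\sqrt\ell$. Hence
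\[
  E[\xi(X)]\le-|\omega_t|+C\ell h+C\ell^{3/2}h^3,
\]
which gives the upper bound.

For the lower bound, take $\nu\equiv a$. By~(P1), we have $X\in\cC_t$ with probability at least $1-h^6$, and then $\xi(X)\ge-|\omega_t|$. In any case, the stopped path $\omega_{\cdot\wedge t}$ belongs to $\cC_t$, so that $\xi(X)\ge-|\omega_t|-\Lambda\sup_{r\ge t}|X_r-\omega_t|$. Thus $E[\xi(X)]\ge-|\omega_t|-C\ell h^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Take $\nu\equiv b$, so that $X=bW$, and let $D=Y+|X|$. By (P1) and~(P2), we have $P\{X\notin\cG\}\le2h^6$. Moreover, $|Y_t|\le\Lambda(\|X\|_t+2b)$. Lemma~\ref{le:kink} and H\"older's inequality therefore show that $D^*=\sup_t|D_t|$ satisfies $\|D^*\|_{L^2}\le C\ell h$.

Let $L^0$ be the local time of $X$ at zero. Then $dD=(Z+\sgn X)\,dX+dL^0-dK$. As $|Z|\le C\Lambda$, we have $\|K_1\|_{L^2}+\|L^0_1\|_{L^2}\le C\ell$. It\^o's formula yields
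\[
  b^2E\int_0^1|Z_t+\sgn W_t|^2\,dt\le E[(D^*)^2]+2E\big[D^*(K_1+L^0_1)\big]\le C\ell^2h .
\]
This is negligible compared with $\sqrt h$. By~\eqref{eq:signBound} and the triangle inequality, $E\int_0^1|Z-H|^2\,dt\ge c\sqrt h$ for small $h$ and every $\pi$-strategy $H$. Finally, we replace $\xi$ by the $1$-Lipschitz functional $\xi/\Lambda$, which divides $V$ and $Z$ by $\Lambda$.
\end{proof}

\begin{remark}
Theorem~\ref{th:sharp} identifies the power of $h$ in the elliptic case. It leaves open whether ellipticity improves Theorem~\ref{th:regularity} by a logarithmic factor.
\end{remark}

\end{document}
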